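\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Extremal domains for the first nonzero Neumann eigenvalue:\\ a proof by test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the theorem of Fall and Weth on subdomains of a Riemannian manifold which locally maximize or minimize the first nonzero Neumann eigenvalue $\mu_2$ at fixed volume. We derive all three assertions of the theorem, under the original hypotheses, from one elementary inequality. It is obtained by using an eigenfunction of one domain as a test function on another domain of the same volume. No shape derivative of $\mu_2$ is needed. We also give a short proof of their classification of strongly critical domains in $\R^k\times\cN$, in which a test with a sine and a cosine replaces the nodal domain analysis and the sliding method.
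\end{abstract}

\section{Introduction}

Throughout, $(\M,g)$ is a smooth, complete and connected Riemannian manifold of dimension $N\ge2$. We write $\cO^j(\M)$ for the family of bounded connected open sets with boundary of class $C^j$; as usual, such a set lies locally on one side of its boundary. For $\Om\in\cO^1(\M)$ with outer unit normal $\eta$, the smallest positive eigenvalue of the problem
\[
-\Delta_g u=\mu u\quad\text{in }\Om,\qquad \de_\eta u=0\quad\text{on }\de\Om
\]
is
\begin{equation}\label{var}
\mu_2(\Om)=\min\Bigl\{\frac{\int_\Om|\nabla u|^2\,dx}{\int_\Om u^2\,dx}\;:\;u\in H^1(\Om)\setminus\{0\},\ \int_\Om u\,dx=0\Bigr\}.
\end{equation}
The minimizers are exactly the corresponding eigenfunctions, which we call \emph{$\mu_2$-eigenfunctions} of $\Om$. In euclidean space, the largest value of $\mu_2$ at given volume is attained by the ball (Szeg\H{o} \cite{Sz}, Weinberger \cite{We}). For general $\M$, Fall and Weth \cite{FW} related the local extrema of $\mu_2$ to overdetermined boundary value problems. Our aim is to give a simpler proof of their theorem.

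We first recall their terminology. Let $\cV^1(\M)$ be the space of $C^1$ vector fields with finite $C^1$-norm. For $V\in\cV^1(\M)$, put $\tau_V(x)=\exp_x(V(x))$ and $\Om_V=\tau_V(\Om)$.

\begin{Definition}
A field $V\in\cV^1(\M)$ is \emph{admissible} for $\Om$ if $|\Om_V|=|\Om|$ and $\tau_V$ restricts to a diffeomorphism between neighborhoods of $\overline\Om$ and $\overline{\Om_V}$.
\end{Definition}

\begin{Definition}
The domain $\Om$ is a \emph{constrained local maximum} for $\mu_2$ if $\mu_2(\Om_V)\le\mu_2(\Om)$ for all admissible $V$ of sufficiently small $C^1$-norm. The maximum is \emph{strict} if, for these fields, equality forces $\Om_V=\Om$. The reverse inequality defines a \emph{constrained local minimum}.
\end{Definition}

\begin{Definition}
The domain $\Om$ is \emph{critical in weak sense} if it has $\mu_2$-eigenfunctions $u_1,\dots,u_m$, $m\ge1$, such that
\[
\sum_{i=1}^m\bigl(|\nabla u_i|^2-\mu_2(\Om)u_i^2\bigr)\quad\text{is constant on }\de\Om .
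\]
It is \emph{critical in strong sense} if one can take $m=1$.
\end{Definition}

The main theorem reads as follows.

\begin{Theorem}[{\cite[Theorem 1.4]{FW}}]\label{main}
For $\Om\in\cO^2(\M)$ the following statements hold.
\begin{enumerate}
\item[(i)] A constrained local maximum $\Om$ is critical in weak sense.
\item[(ii)] If $\Om$ has connected boundary and is critical in strong sense, it is a strict constrained local maximum.
\item[(iii)] $\Om$ can be a constrained local minimum only if $\Om=\M$, in which case $\M$ is compact.
\end{enumerate}
\end{Theorem}

The proof in \cite{FW}, which is the only one known to us, rests on a formula for one-sided shape derivatives of $\mu_2$ that extends Zanger's formula \cite{Za} to multiple eigenvalues. To obtain it, one expands the pulled back metric and its inverse, bounds the difference quotients of $\mu_2$ from above and from below by two separate computations, and converts the results into boundary integrals by an identity of Rellich type. Other treatments of multiple eigenvalues also begin with a variation formula. They use analytic perturbation theory \cite{EI}, symmetric functions of eigenvalues \cite{LL}, or Clarke subdifferentials \cite{PT,Vi}.

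We bypass this step. Given two domains of equal volume, we take an eigenfunction of the one with the \emph{smaller} value of $\mu_2$, extend it, and insert it in \eqref{var} for the other one. The resulting inequality, Proposition~\ref{comparison}, compares integrals of the same functions over the two domains, so only the symmetric difference of the domains contributes. For (ii) and (iii) the eigenfunction is taken from $\Om$, and for (i) it is taken from the perturbed domain.

The other ingredients are known. The use of convex separation in this context is due to Nadirashvili \cite{Na} and El Soufi and Ilias \cite{EI}. It also appears in \cite{FW}, as do the volume correction by the implicit function theorem and the compactness of perturbed eigenfunctions. For (ii) we keep the test function of \cite[Proposition 3.4]{FW}, an extension by constants in the spirit of \cite{We}. There we only shorten the computation and justify the boundary regularity it requires.

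As in \cite{FW}, part (ii) follows from a statement that allows disconnected boundaries. We write $U_\eps(S)=\{x\in\M:\operatorname{dist}(x,S)<\eps\}$, and $\triangle$ denotes the symmetric difference.

\begin{Definition}
An admissible field $V$ is \emph{locally volume preserving in $U_\eps(\de\Om)$} if this set contains $\Om\triangle\Om_V$ and each of its connected components meets $\Om\setminus\Om_V$ and $\Om_V\setminus\Om$ in sets of equal volume.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.6]{FW}}]\label{local}
Let $\Om\in\cO^2(\M)$ be critical in strong sense. Then, for some $\eps>0$, every admissible field $V$ with $\Om_V\ne\Om$ which is locally volume preserving in $U_\eps(\de\Om)$ satisfies $\mu_2(\Om_V)<\mu_2(\Om)$.
\end{Theorem}

Test functions also suffice for the classification in the second part of \cite{FW}.

\begin{Theorem}[{\cite[Theorem 1.8]{FW}}]\label{cylinder}
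Let $\M=\R^k\times\cN$ carry the product metric, where $k\ge1$ and $\cN$ is a closed connected manifold of positive dimension. If $\Om\in\cO^2(\M)$ is critical in strong sense, then $k=1$ and $\Om$ is a translate of $(-r,r)\times\cN$ with
\[
r\ge\frac{\pi}{2\sqrt{\mu_2(\cN)}} .
\]
\end{Theorem}

The original argument proves monotonicity of the eigenfunction, describes its nodal set with Courant's theorem, and concludes by sliding and the Hopf lemma. We retain only its first observation, familiar from the Schiffer problem (see e.g.\ \cite{Av}), that a euclidean derivative of the eigenfunction is a Dirichlet eigenfunction. We then combine this derivative with a plane wave. This is Filonov's device \cite{Fi} for proving Friedlander's inequality \cite{Fr} between Neumann and Dirichlet eigenvalues; see \cite{Sc} for variable coefficients. Theorem~\ref{cylinder} turns out to describe the case of equality. The inequality of Weinberger type in \cite[Theorem 1.7]{FW} is independent of these results, and we do not revisit it.

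In Section~\ref{s:prelim} we list the standard facts we use and construct admissible fields. Section~\ref{s:comparison} contains the comparison inequality and the proofs of Theorems~\ref{main} and~\ref{local}. Theorem~\ref{cylinder} is proved in Section~\ref{s:product}. No result of \cite{FW} is used.

\section{Preliminaries}\label{s:prelim}

Fix $\Om\in\cO^2(\M)$ and put $\mu=\mu_2(\Om)$. If $\de\Om=\varnothing$, then $\Om=\M$ is compact and $\Om_V=\Om$ for all admissible $V$, so Theorems~\ref{main} and~\ref{local} are trivial. \emph{From now on we assume $\de\Om\neq\varnothing$.}

Fix $p\in(N,\infty)$. There is a bounded extension operator from $W^{2,p}(\Om)$ to the space of $W^{2,p}$-functions supported in a fixed compact subset of $\M$, and this space embeds compactly in $C^1$ \cite[Chapter 7]{GT}. We use three classical facts about elliptic equations; see \cite[Sections 2.3 and 2.4]{Gr} for the first two and \cite{Ar} for the third.
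\begin{enumerate}
\item[(E1)] Neumann eigenfunctions $v$ on $\Om$ satisfy $\|v\|_{W^{2,p}(\Om)}\le C\|v\|_{L^2(\Om)}$. One constant $C$ serves for all eigenvalues in a bounded set and all smooth metrics sufficiently close to $g$ in $C^1(\overline\Om)$.
\item[(E2)] If $v\in H^1_0(\Om)$ and $\Delta_gv\in L^p(\Om)$, then $v\in W^{2,p}(\Om)$.
\item[(E3)] A weak solution of $-\Delta_gv=\mu v$ on $\M$ which vanishes on a nonempty open set vanishes identically.
\end{enumerate}
In particular, eigenfunctions of $\Om$ extend to functions in $C^1_c(\M)$.

Next, if $V$ is admissible and $\sup|V|<\delta$, then
\begin{equation}\label{collar}
\Om\triangle\Om_V\subset U_{2\delta}(\de\Om).
\end{equation}
Indeed, $\tau_V$ moves points by less than $\delta$, so both $\Om_V\setminus\Om$ and $\de\Om_V=\tau_V(\de\Om)$ lie in $U_\delta(\de\Om)$. If $x\in\Om\setminus U_{2\delta}(\de\Om)$, the ball of radius $\delta$ about $x$ therefore misses $\de\Om_V$. It contains $\tau_V(x)\in\Om_V$, and hence $x\in\Om_V$.

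The following lemma supplies all the deformations we need.

\begin{Lemma}\label{deform}
Let $B\subset\M$ be open with $\Gamma:=B\cap\de\Om\ne\varnothing$. Let $K$ be a nonempty compact convex subset of a finite dimensional subspace of $C(\Gamma)$, and suppose that $K$ contains no constant function. Then there are smooth admissible fields $V_t$, $|t|<t_0$, with the following properties.
\begin{enumerate}
\item[(a)] $V_t$ has compact support in $B$, $\|V_t\|_{C^2}=O(|t|)$, and $\tau_t:=\tau_{V_t}$ is a diffeomorphism of $\M$.
\item[(b)] With $\Om_t:=\Om_{V_t}$, the functionals
\[
\ell_t(f):=\frac1t\Bigl(\int_{\Om_t}f\,dx-\int_\Om f\,dx\Bigr),\qquad f\in C_c(\M),\ t\neq0,
\]
satisfy $|\ell_t(f)|\le C\|f\|_\infty$ with $C$ independent of $t$, and $\lim\limits_{t\to0}\ell_t(f)>0$ whenever $f|_\Gamma\in K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z$ be the span of $K$ and the constants. For a smooth field $X$ with compact support in $B$, put $\Phi_X(f)=\int_\Gamma f\langle X,\eta\rangle\,d\sigma$. Only the zero element of $Z$ is annihilated by all $\Phi_X$. Since $\dim Z<\infty$, every linear functional on $Z$ is therefore of this form. Separating $K$ from the line of constants, we find $X$ with $\Phi_X(1)=0$ and $\Phi_X>0$ on $K$. We also choose $Y$ with $\Phi_Y(1)=1$.

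For $(t,s)$ near the origin, $\tau_{tX+sY}$ is a diffeomorphism of $\M$. If $f$ is smooth, so is the function $(t,s)\mapsto\int_{\Om_{tX+sY}}f\,dx$. By the change of variables formula and the divergence theorem, its partial derivatives at the origin are
\[
\int_\Om\operatorname{div}(fX)\,dx=\Phi_X(f),\qquad\int_\Om\operatorname{div}(fY)\,dx=\Phi_Y(f).
\]
Taking $f=1$, the implicit function theorem gives a smooth function $s(t)=O(t^2)$ for which $V_t:=tX+s(t)Y$ is admissible. Then (a) holds, and $\ell_t(f)\to\Phi_X(f)$ for smooth $f$. By \eqref{collar} we have $|\Om\triangle\Om_t|\le C|t|$, which is the bound in (b). Because of this bound, the convergence extends to all $f\in C_c(\M)$ by uniform approximation.
\end{proof}

\section{A comparison inequality and its consequences}\label{s:comparison}

\begin{Proposition}\label{comparison}
Let $D,D'\in\cO^1(\M)$ satisfy $|D|=|D'|$ and $\mu_2(D)\le\mu_2(D')$. Let $w\in H^1(D\cup D')$ restrict to a $\mu_2$-eigenfunction of $D$, and put $f=|\nabla w|^2-\mu_2(D)w^2$. Then
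\begin{equation}\label{key}
\int_Df\,dx-\int_{D'}f\,dx\;\le\;\frac{\mu_2(D)}{|D|}\Bigl(\int_Dw\,dx-\int_{D'}w\,dx\Bigr)^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Both integrals over $D$ vanish. Applying \eqref{var} on $D'$ to $w$ minus its mean value, and using $\mu_2(D')\ge\mu_2(D)$, we get
\[
\int_{D'}|\nabla w|^2\,dx\ge\mu_2(D)\Bigl[\int_{D'}w^2\,dx-\frac1{|D|}\Bigl(\int_{D'}w\,dx\Bigr)^2\Bigr].
\]
This is \eqref{key}.
\end{proof}

In what follows we write $F(u)=|\nabla u|^2-\mu u^2$. We let $L$ be the set of $\mu_2$-eigenfunctions $u$ of $\Om$ with $\int_\Om u^2\,dx=1$.

\begin{Corollary}\label{critical}
\begin{enumerate}
\item[(i)] If $\Om$ is a constrained local minimum, it is critical in strong sense.
\item[(ii)] If $\Om$ is a constrained local maximum, it is critical in weak sense.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Take $u\in L$, extended to a function in $C^1_c(\M)$, and suppose that $F(u)$ is not constant on $\de\Om$. Apply Lemma~\ref{deform} with $B=\M$ and $K=\{F(u)|_{\de\Om}\}$. For small $t<0$ we have $\mu\le\mu_2(\Om_t)$, so \eqref{key} holds with $(D,D')=(\Om,\Om_t)$. After division by $|t|$ it reads
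\[
\ell_t(F(u))\le\frac{\mu}{|\Om|}\,|t|\,\ell_t(u)^2=O(|t|).
\]
This contradicts Lemma~\ref{deform}(b).

(ii) Let $K$ be the convex hull of $\{F(u)|_{\de\Om}:u\in L\}$. Since $F$ is quadratic and $L$ is a finite dimensional sphere, $K$ is a compact subset of a finite dimensional space. If $K$ contains a constant function $\sum_i a_iF(u_i)|_{\de\Om}$, with $a_i>0$ and $u_i\in L$, then the eigenfunctions $\sqrt{a_i}\,u_i$ show that $\Om$ is critical in weak sense.

Suppose that $K$ contains no constant, and apply Lemma~\ref{deform} with $B=\M$. For small $t>0$ we have $\nu_t:=\mu_2(\Om_t)\le\mu$. Let $u_t$ be an $L^2$-normalized $\mu_2$-eigenfunction of $\Om_t$. Then $v_t=u_t\circ\tau_t$ is a Neumann eigenfunction on $\Om$ for the metric $\tau_t^*g$, which tends to $g$ in $C^1$. By (E1), the extensions of $v_t$ to $\M$ converge in $C^1$ to some $u\in C^1_c(\M)$ along a sequence $t\to0^+$. We restrict $t$ to this sequence. The functions $v_t\circ\tau_t^{-1}$ extend $u_t$ to $\M$ and have the same $C^1$-limit; we call them $u_t$ again. Passing to the limit in the integrals over $\Om_t$ gives
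\[
\int_\Om u\,dx=0,\qquad\int_\Om u^2\,dx=1,\qquad\int_\Om|\nabla u|^2\,dx=\lim\nu_t\le\mu .
\]
By \eqref{var}, it follows that $u|_\Om\in L$ and $\nu_t\to\mu$. Hence $f_t:=|\nabla u_t|^2-\nu_tu_t^2$ tends to $F(u)$ uniformly.

Now use \eqref{key} with the roles exchanged, $(D,D')=(\Om_t,\Om)$. After division by $t$ it reads
\[
\ell_t(f_t)\le\frac{\nu_t}{|\Om|}\,t\,\ell_t(u_t)^2=O(t).
\]
Since $|\ell_t(f_t)-\ell_t(F(u))|\le C\|f_t-F(u)\|_\infty\to0$, we obtain $\lim\ell_t(F(u))\le0$. But $F(u)|_{\de\Om}\in K$, so this contradicts Lemma~\ref{deform}(b).
\end{proof}

For the third application of \eqref{key} we need the boundary behavior of the eigenfunction of a strongly critical domain. It was observed in \cite[Proposition 3.4]{FW} and its proof.

\begin{Lemma}\label{boundary}
Let $u\in L$ be such that $F(u)$ is constant on $\de\Om$, and put $c=\max_{\de\Om}|u|$.
\begin{enumerate}
\item[(i)] On $\de\Om$ we have $\nabla u=0$ and $|u|=c$.
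\item[(ii)] Let $\Gamma_\pm=\{x\in\de\Om:u(x)=\pm c\}$. For small $\eps>0$, the sets $U_\pm=U_\eps(\Gamma_\pm)$, one of which may be empty, are disjoint, and $0<\pm u<c$ in $U_\pm\cap\Om$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A boundary point with $|u|=c$ is an extremum of $u|_{\de\Om}$. Together with the Neumann condition, this gives $\nabla u=0$ at that point. The constant value of $F(u)$ is therefore $-\mu c^2$, and so $|\nabla u|^2=\mu(u^2-c^2)\le0$ on all of $\de\Om$.

(ii) If $c=0$, the extension of $u$ by zero would solve $-\Delta_gu=\mu u$ weakly on $\M$, contrary to (E3). Thus $c>0$, and the compact sets $\Gamma_\pm$ are disjoint.

Let $X$ be a smooth vector field. By (E1) and (i), $Xu\in H^1_0(\Om)$. Moreover,
\[
\Delta_g(Xu)=-\mu Xu+[\Delta_g,X]u\in L^p(\Om),
\]
because the commutator has order two. So (E2) gives $Xu\in C^1(\overline\Om)$, and hence $u\in C^2(\overline\Om)$. As $\nabla u=0$ on $\de\Om$, the Hessian of $u$ vanishes there in tangential directions, whence $\nabla^2u(\eta,\eta)=\Delta_gu=-\mu u$.

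Let $y\in\Om$ have distance $d$ from $\de\Om$, and let $x$ be a nearest boundary point. Taylor's formula along the normal geodesic from $x$ to $y$ gives
\[
u(y)=u(x)\Bigl(1-\frac\mu2d^2+o(d^2)\Bigr)\qquad\text{uniformly as }d\to0 .
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Take $u$, $c$, $\eps$ and $U_\pm$ as in Lemma~\ref{boundary}, and put $b=\pm c$ on $U_\pm$. Define $w=u$ in $\Om$ and $w=b$ in $U_\eps(\de\Om)\setminus\Om$. By Lemma~\ref{boundary}(i), $w$ is a bounded $C^1$-function with bounded gradient.

Let $V$ be as in the theorem, and put $A=\Om\setminus\Om_V$ and $A'=\Om_V\setminus\Om$. Since $\Om$ and $\Om_V$ are distinct $C^1$-domains of equal volume, $|A|=|A'|>0$. Each of the sets $U_\pm$ is a union of components of $U_\eps(\de\Om)$, so $\int_{A'}b\,dx=\int_Ab\,dx$. On $A'$ we have $w=b$ and $F(w)=-\mu c^2$. Consequently,
\begin{align*}
\int_\Om F(w)\,dx-\int_{\Om_V}F(w)\,dx&=\int_A\bigl(|\nabla u|^2+\mu(c^2-u^2)\bigr)\,dx,\\
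\int_\Om w\,dx-\int_{\Om_V}w\,dx&=\int_A(u-b)\,dx .
\end{align*}
On $A$ we have $|u-b|=c-|u|$ and $0<|u|<c$. The Cauchy--Schwarz inequality thus yields
\[
\frac1{|\Om|}\Bigl(\int_A(u-b)\,dx\Bigr)^2\le\int_A(c-|u|)^2\,dx<\int_A(c^2-u^2)\,dx .
\]
Hence \eqref{key} fails for $(D,D')=(\Om,\Om_V)$. By Proposition~\ref{comparison}, $\mu_2(\Om_V)<\mu_2(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion (i) is Corollary~\ref{critical}(ii).

In (ii) and (iii), the domain $\Om$ is critical in strong sense, by assumption and by Corollary~\ref{critical}(i) respectively. Let $\eps$ be given by Theorem~\ref{local}. Since admissible fields preserve the total volume, that theorem shows that
\begin{equation}\label{drop}
\mu_2(\Om_V)<\mu_2(\Om)
\end{equation}
for every admissible $V$ such that $\Om\triangle\Om_V$ is nonempty and lies in a single component of $U_\eps(\de\Om)$.

(ii) If $\de\Om$ is connected, so is $U_\eps(\de\Om)$. By \eqref{collar}, inequality \eqref{drop} then holds for all admissible $V$ with $\|V\|_{C^1}<\eps/2$ and $\Om_V\ne\Om$.

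(iii) Let $B$ be the open ball of radius $\eps$ about a point of $\de\Om$. As $N\ge2$, some $f\in C_c(\M)$ is nonconstant on $\Gamma=B\cap\de\Om$. Apply Lemma~\ref{deform} with $K=\{f|_\Gamma\}$. For small $t\ne0$ we have $\ell_t(f)>0$, so $\Om_t\ne\Om$. Moreover $\Om\triangle\Om_t\subset B$, because the bijection $\tau_t$ fixes every point outside $B$. So \eqref{drop} holds for $V=V_t$, which contradicts local minimality. Thus a constrained local minimum has empty boundary, that is, $\Om=\M$ and $\M$ is compact.
\end{proof}

\section{The case of products with a euclidean factor}\label{s:product}

Let $\M=\R^k\times\cN$ be as in Theorem~\ref{cylinder}, and let $z:\M\to\R$ be the first euclidean coordinate. Put $Q(v)=\int_\Om F(v)\,dx$ for $v\in H^1(\Om)$. By \eqref{var}, $Q(v)\ge0$ whenever $v$ has mean value zero, with equality only if $v=0$ or $v$ is a $\mu_2$-eigenfunction.

The hypothesis of the next proposition says that the first Dirichlet eigenvalue of $\Om$ is at most $\mu_2(\Om)$.

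\begin{Proposition}\label{slab}
Suppose that $Q(\psi)\le0$ for some $\psi\in H^1_0(\Om)\setminus\{0\}$. Then $k=1$, and $\Om$ is a translate of $(-r,r)\times\cN$ with $2r\sqrt{\mu_2(\cN)}\ge\pi$.
\end{Proposition}

\begin{proof}
Replacing $\psi$ by $|\psi|$, we may assume $\int_\Om\psi\,dx>0$. Consider
\[
v_1=\sin(\sqrt\mu\,z+\theta),\qquad v_2=\cos(\sqrt\mu\,z+\theta).
\]
Since $\int_\Om v_1\,dx$ is replaced by its negative when $\theta$ increases by $\pi$, we can fix $\theta$ so that $v_1$ has mean value zero on $\Om$. Then we choose $\alpha\in\R$ so that $v_2-\alpha\psi$ has mean value zero as well.

We have $F(v_1)+F(v_2)=0$ pointwise. Moreover $Q(v_2-\alpha\psi)=Q(v_2)+\alpha^2Q(\psi)$, because $-\Delta_gv_2=\mu v_2$ and $\psi\in H^1_0(\Om)$. Therefore
\[
Q(v_1)+Q(v_2-\alpha\psi)=\alpha^2Q(\psi)\le0 .
\]
Both terms on the left are nonnegative, so $Q(v_1)=0$ and $v_1$ is a $\mu_2$-eigenfunction. Its Neumann condition reads
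\begin{equation}\label{neumann}
v_2\,\de_\eta z=0\qquad\text{on }\de\Om .
\end{equation}

Let $G$ be the relatively open subset of $\de\Om$ where $\de_\eta z\ne0$. By \eqref{neumann}, $z$ takes values in a discrete set on $G$, so it is locally constant there. The unit vector $\nabla z$ is thus normal to $\de\Om$ on $G$, and $G=\{|\de_\eta z|=1\}$ is also closed. Each component of $\de\Om$ meets $G$, namely at a point where $z$ is maximal on that component. Hence $G=\de\Om$.

Each component of $\de\Om$ is therefore a compact hypersurface without boundary inside a connected slice $\{z_0\}\times\R^{k-1}\times\cN$, and so it is the whole slice. Compactness forces $k=1$. Being bounded and connected, $\Om$ is then a translate of $(-r,r)\times\cN$ for some $r>0$. By \eqref{neumann}, $v_2$ vanishes at both ends, so $2r\sqrt\mu\ge\pi$. Finally, testing \eqref{var} with a $\mu_2$-eigenfunction of $\cN$ gives $\mu\le\mu_2(\cN)$.
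\end{proof}

\begin{proof}[Proof of Theorem~\ref{cylinder}]
Let $u\in L$ be such that $F(u)$ is constant on $\de\Om$, and put $\psi=\de u/\de z$. By (E1) and Lemma~\ref{boundary}(i), $\psi\in H^1_0(\Om)$. Since $\de/\de z$ commutes with $\Delta_g$, we have $-\Delta_g\psi=\mu\psi$ in $\Om$, and hence $Q(\psi)=0$.

If $\psi$ vanished identically, then following lines in the $z$-direction to the boundary would give $|u|\equiv c$ in $\Om$. This is impossible, since $u$ is continuous and changes sign in the connected set $\Om$. So Proposition~\ref{slab} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. (9) 36 (1957), 235--249.

\bibitem{Av} P. Aviles, Symmetry theorems related to Pompeiu's problem, Amer. J. Math. 108 (1986), 1023--1036.

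\bibitem{EI} A. El Soufi and S. Ilias, Domain deformations and eigenvalues of the Dirichlet Laplacian in a Riemannian manifold, Illinois J. Math. 51 (2007), 645--666.

\bibitem{FW} M. M. Fall and T. Weth, Critical domains for the first nonzero Neumann eigenvalue in Riemannian manifolds, J. Geom. Anal. 29 (2019), 3221--3247. Statement numbers refer to arXiv:1803.07592.

\bibitem{Fi} N. Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, Algebra i Analiz 16 (2004), no.~2, 172--176.

\bibitem{Fr} L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, Arch. Rational Mech. Anal. 116 (1991), 153--160.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{LL} P. D. Lamberti and M. Lanza de Cristoforis, Critical points of the symmetric functions of the eigenvalues of the Laplace operator and overdetermined problems, J. Math. Soc. Japan 58 (2006), 231--245.

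\bibitem{Na} N. Nadirashvili, Berger's isoperimetric problem and minimal immersions of surfaces, Geom. Funct. Anal. 6 (1996), 877--897.

\bibitem{PT} R. Petrides and D. Tewodrose, Critical metrics of eigenvalue functionals via Clarke subdifferential, arXiv:2403.07841.

\bibitem{Sc} T. Schmatzler, The Levine--Weinberger and Friedlander--Filonov inequalities for some classes of elliptic operators, arXiv:2506.09468.

\bibitem{Sz} G. Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{Vi} D. Vinokurov, Eigenvalue optimization via a first-variation formula, arXiv:2606.31869.

\bibitem{We} H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, J. Rational Mech. Anal. 5 (1956), 633--636.

\bibitem{Za} D. Z. Zanger, Eigenvalue variation for the Neumann problem, Appl. Math. Lett. 14 (2001), 39--43.

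\end{thebibliography}

\end{document}
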